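# A Small Model Dichotomy for Åqvist-style Logics of Conditional Obligation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preference-based logics of conditional obligation differ in the conditions they impose on betterness. Polynomial countermodels and co-NP-completeness are known for the four Åqvist logics, but it has been unclear which other conditions preserve these properties. We study the conditions that forbid a finite poset $H$ in a smooth and transitive strict betterness relation, and classify them for every $H$ except one six-element poset. If $H$ consists of at least three mutually incomparable chains, and the two longest have at least five elements together, then theoremhood is PSPACE-hard and countermodels can require exponential size. In all other cases the logic has polynomial countermodels and is co-NP-complete. The positive result extends to every combination of the strict Ferrers conditions from rational choice theory, including semiorders.

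## 1 Introduction

Following Hansson [8], a conditional obligation $\bigcirc(\gamma\mid\alpha)$ is commonly taken to say that the best $\alpha$-worlds satisfy $\gamma$. The resulting logic depends on what is assumed about betterness. Åqvist's family [1, 13] records four choices. The logic **E** assumes nothing, **F** assumes that best worlds exist, **F+(CM)** works with smooth preorders, and **G** adds totality. The last two are also standard conditional logics [2, 6].

Much lies between **F+(CM)** and **G**. Rational choice theory offers many conditions that keep "strictly better" transitive while allowing indifference to be intransitive. The best known define semiorders [11] and interval orders [5], and they belong to an infinite hierarchy of *Ferrers conditions* [3, 7]. Parent [14] studied several weakenings of transitivity in the deontic setting and showed that interval orders give a new decidable logic, **F+(DR)**. The Ferrers conditions share a simple form: each forbids a finite configuration of worlds.

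Computational properties have so far been established one logic at a time. Friedman and Halpern [6] proved co-NP-completeness for **F+(CM)** and **G**. Rozplokhas [15] assembled polynomial countermodels for all four Åqvist logics from elementary blocks, and analytic calculi are available [4]. These constructions do not carry over to the intermediate conditions. The countermodels for **F+(CM)** are unions of incomparable chains, which is exactly what those conditions restrict, and the countermodels for **G** rely on totality.

For the basic modal language there are general theorems about Horn frame conditions [9] and about universal conditions on transitive frames [12]. In the latter setting global satisfiability is always in NP. We know of no comparable classification for conditional obligation, and of no forbidden configuration that was known to rule out small models.

In this paper, we determine which forbidden configurations admit small models. Let $L(H)$ be the logic of smooth models whose strict betterness relation is a partial order with no induced copy of $H$. Write $k_1+\dots+k_r$ for the poset formed by mutually incomparable chains with $k_1,\dots,k_r$ elements.

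**Theorem 1.1 (Dichotomy).** *Let $H$ be a finite poset with at least two elements, other than $3+2+1$.*

1. *Suppose $H=k_1+\dots+k_r$ with $k_1\ge\dots\ge k_r$, $r\ge3$ and $k_1+k_2\ge5$. Then $L(H)$ is PSPACE-hard, and there are non-theorems of size $O(n^4)$ whose countermodels have at least $2^n$ worlds.*
2. *Otherwise every non-theorem $\varphi$ has a countermodel with $O(|\varphi|^3)$ worlds, and $L(H)$ is co-NP-complete.*

We do not settle the case $3+2+1$. The proof has two further applications.

**A hierarchy of logics.** Forbidding a configuration changes the logic exactly when the configuration is a sum of chains, and different sums give different logics.

**Complexity and automated deduction.** Every combination of strict Ferrers conditions gives a co-NP-complete logic with a polynomial SAT encoding. For the logics in part 1 no such encoding exists unless NP = PSPACE.

## 2 Preliminaries

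Formulas are built from propositional variables with $\neg$, $\wedge$, $\Box$ and $\bigcirc(\cdot\mid\cdot)$. We write $|\varphi|$ for the number of symbols in $\varphi$, and $\mathrm{Cond}(\varphi)$ for the set of all $\alpha$ such that some $\bigcirc(\gamma\mid\alpha)$ is a subformula of $\varphi$.

**Definition 2.1 (Model).** Let $\prec$ be a strict partial order on a non-empty set $W$, and let $\mathbb V$ be a valuation. We read $x\prec y$ as "$y$ is better than $x$" or "$y$ is above $x$". We write $x\preceq y$ for "$x\prec y$ or $x=y$". An $\alpha$-world is *$\alpha$-maximal* if no $\alpha$-world is above it.

The formula $\Box\beta$ is true if all worlds satisfy $\beta$, and $\bigcirc(\gamma\mid\alpha)$ is true if all $\alpha$-maximal worlds satisfy $\gamma$. We call $\langle W,\prec,\mathbb V\rangle$ a *model* if it is *smooth*: for every formula $\alpha$, each $\alpha$-world is equal to or below an $\alpha$-maximal one.

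Finite structures are always smooth. Åqvist's semantics starts from a weak preference relation, but satisfaction uses only its strict part, and every strict partial order is the strict part of a preorder. The logic of all our models is therefore **F+(CM)** [13].

**Definition 2.2 (Patterns).** A *pattern* is a finite poset with at least two elements. A poset *omits* a pattern if no induced subposet is isomorphic to it. For a set $\mathcal H$ of patterns, $L(\mathcal H)$ is the set of formulas valid in all models that omit every member of $\mathcal H$. Countermodels for this logic are required to omit these patterns.

| Condition on $\prec$ | Omitted patterns | Logic |
|---|---|---|
| none | none | **F+(CM)** |
| weak order | $2+1$ | **G** |
| interval order | $2+2$ | **F+(DR)** |
| semiorder | $2+2$ and $3+1$ | $L(\{2+2,\,3+1\})$ |

A *$k$-chain* is a chain with $k$ elements. Two sets are *parallel* if they are disjoint and no element of one is comparable with an element of the other. For finite chains,

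$$C,D\text{ are parallel}\iff \mathrm{bot}\,C\not\preceq\mathrm{top}\,D\ \text{ and }\ \mathrm{bot}\,D\not\preceq\mathrm{top}\,C. \tag{1}$$

Hence, if $k+l\ge3$, a poset omits $k+l$ iff every $k$-chain $C$ and every $l$-chain $D$ satisfy

$$\mathrm{bot}\,C\prec\mathrm{top}\,D\quad\text{or}\quad\mathrm{bot}\,D\prec\mathrm{top}\,C. \tag{2}$$

Up to indexing, these are the strict Ferrers conditions of [7].

We abbreviate $\bigcirc(\neg\alpha\mid\alpha\vee\beta)$ by $\alpha\lhd\beta$. By smoothness, $\alpha\lhd\beta$ is true iff every $\alpha$-world has a $\beta$-world above it. So $\neg(\alpha\lhd\beta)$ says that some $\alpha$-world has no $\beta$-world above it.

## 3 Small Model Constructions

Fix a countermodel $M$ for $\varphi$ and put $N=|\varphi|$. Choose a set $\mathit{Fal}$ of at most $N$ worlds that contains:

- a world falsifying $\varphi$;
- a $\neg\beta$-world for each false subformula $\Box\beta$;
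- an $\alpha$-maximal $\neg\gamma$-world for each false subformula $\bigcirc(\gamma\mid\alpha)$.

We use the following variant of the rearrangement criterion from [15, Sec. 3].

**Lemma 3.1.** *Let $M'$ be a finite model, and let $\mathit{prot}\colon W'\to W$ preserve the values of all variables. Assume:*

*(a) every $v\in\mathit{Fal}$ has a preimage $v'$ such that $v'\prec'u'$ implies $v\prec\mathit{prot}(u')$;*

*(b) if $\alpha\in\mathrm{Cond}(\varphi)$ and $\mathit{prot}(w')$ is an $\alpha$-world that is not $\alpha$-maximal, then $\mathit{prot}(u')$ is an $\alpha$-world for some $u'$ above $w'$.*

*Then $w'$ and $\mathit{prot}(w')$ satisfy the same subformulas of $\varphi$. In particular, $M'$ falsifies $\varphi$.*

*Proof.* Use induction on subformulas. A true box stays true. A false box or obligation stays false by (a). By (b), the image of an $\alpha$-maximal world of $M'$ is $\alpha$-maximal in $M$, so a true obligation stays true. ∎

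Call a set $X$ with $\mathit{Fal}\subseteq X\subseteq W$ *closed* if its inclusion into $W$ satisfies (b). A finite closed set induces a countermodel that omits every pattern omitted by $M$.

**Lemma 3.2.** *There is a closed set with at most $3N\cdot N!$ worlds in which every chain has at most $2N$ elements.*

*Proof.* Start from $\mathit{Fal}$. For each selected world and each $\alpha\in\mathrm{Cond}(\varphi)$ that it satisfies non-maximally, select an $\alpha$-maximal world above it. A chain contains at most one $\alpha$-maximal world for each $\alpha$. This bounds the length of chains. It also shows that no $\alpha$ is used twice along a sequence of selections, so fewer than $3\cdot N!$ sequences start at each world of $\mathit{Fal}$. ∎

For the rest of this section we assume that $M$ is finite and that its chains have at most $2N$ elements. Most patterns need no new construction.

**Theorem 3.3.** *If no member of $\mathcal H$ is a sum of chains, then $L(\mathcal H)$ is **F+(CM)** and has countermodels with $O(N^2)$ worlds.*

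*Proof.* By [15, Sec. 3.3], every non-theorem of **F+(CM)** has a countermodel with $O(N^2)$ worlds whose order is a sum of chains. Every induced subposet of that order is again a sum of chains. ∎

### 3.1 Small Model Construction for Short Chains

Write $r\cdot k$ for the sum of $r$ chains with $k$ elements each. For the following patterns it suffices to delete worlds, so any further omitted patterns stay omitted.

**Theorem 3.4.** *If $M$ omits $r\cdot2$ or $3+r\cdot1$, then it has a closed set with at most $(r+2)N^2$ worlds.*

*Proof.* Let $X$ be a minimal closed set and let $y\in X\setminus\mathit{Fal}$. Since $X\setminus\{y\}$ is not closed, there are $x\in X$ and $\alpha\in\mathrm{Cond}(\varphi)$ such that $y$ is the only $\alpha$-world of $X$ above $x$. Fix such a pair. Call $x$ the *parent* $\mathrm{par}(y)$ and $\alpha$ the *label* of $y$.

If $y\ne y'$ have the same label, then the chains $\{\mathrm{par}(y),y\}$ and $\{\mathrm{par}(y'),y'\}$ are parallel. Indeed, $\mathrm{par}(y)\prec y'$ contradicts the uniqueness of $y$. If $\mathrm{par}(y)=y'$, then $\mathrm{par}(y')\prec y$, which contradicts the uniqueness of $y'$. Now use symmetry and (1).

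If $M$ omits $r\cdot2$, each label therefore occurs fewer than $r$ times, and $|X|\le rN$.

Suppose $M$ omits $3+r\cdot1$. At most $N^2$ worlds have their parent in $\mathit{Fal}$. Classify the other worlds $z\in X\setminus\mathit{Fal}$ by the labels of $z$ and of $\mathrm{par}(z)$. Suppose that one class contains distinct worlds $z_0,\dots,z_r$, and put $y_i=\mathrm{par}(z_i)$. By the observation above, the $y_i$ form an antichain. Moreover, each of $y_1,\dots,y_r$ is parallel to both $\{\mathrm{par}(y_0),y_0\}$ and $\{y_0,z_0\}$. This is a copy of $3+r\cdot1$. Hence $|X|\le N+N^2+rN^2$. ∎

### 3.2 Small Model Construction for Ferrers Conditions

For longer chains we build a new order. Above each falsifying world we stack small antichains, one for each depth. The stacks are then interleaved by comparing depths.

For $v\in\mathit{Fal}$, let $d_v(x)$ be the largest number of elements in a chain with bottom $v$ and top $x$. Put $d_v(x)=0$ if $v\not\preceq x$. Two facts are immediate.

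- **(D1)** If $x\prec y$ and $d_v(x)>0$, then $d_v(y)>d_v(x)$.
- **(D2)** If $a\ge1$ and $d_v(x)\ge a+k-1$, then $x$ is the top of a $k$-chain whose bottom has $d_v\ge a$.

**Definition 3.5 (Tower model).** Let $X_{v,j}=\{x: d_v(x)\ge j\}$. An *index* is a pair $(v,j)$ with $v\in\mathit{Fal}$, $j\ge1$ and $X_{v,j}\ne\emptyset$. Put $B_{v,1}=\{v\}$. For $j\ge2$, form $B_{v,j}$ by choosing one $\alpha$-world from $X_{v,j}$ for each $\alpha\in\mathrm{Cond}(\varphi)$ for which this is possible.

For an index $\lambda$ and $u\in\mathit{Fal}$, let
$$e_u(\lambda)=\min\{d_u(x):x\in X_\lambda\}.$$
Write $\lambda\sqsubset\mu$ if $e_u(\lambda)<e_u(\mu)$ for every $u$ with $e_u(\lambda)>0$.

The *tower model* $M'$ has the worlds $(\lambda,x)$ with $x\in B_\lambda$. They are ordered by $\sqsubset$ on the first component and take their valuation from the second.

The relation $\sqsubset$ is transitive, and it is irreflexive because $e_v(v,j)\ge j$.

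**Lemma 3.6.** *$M'$ is a countermodel for $\varphi$ with at most $2N^3$ worlds.*

*Proof.* There are at most $2N^2$ indices, and each block has at most $N$ worlds. We apply Lemma 3.1 to the second projection.

For (a), note that $e_v(v,1)=1$. If $(v,1)\sqsubset\mu$, then $e_v(\mu)\ge2$, so all worlds of $X_\mu$ are above $v$.

For (b), we first show that $(v,j)\sqsubset(v,j+1)$ whenever both are indices. Each $y\in X_{v,j+1}$ is above some $x\in X_{v,j}$. If $e_u(v,j)>0$, then (D1) gives $d_u(y)>d_u(x)\ge e_u(v,j)$, as required. Now suppose that $x\in B_{v,j}$ has an $\alpha$-world above it. That world lies in $X_{v,j+1}$, so $B_{v,j+1}$ contains an $\alpha$-world. ∎

**Theorem 3.7.** *If every member of $\mathcal H$ is a sum of at most two chains, then $L(\mathcal H)$ has countermodels with at most $2N^3$ worlds.*

*Proof.* If $1+1\in\mathcal H$, then $M$ is a chain and is already small. Otherwise we show that $M'$ omits $\mathcal H$.

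A $k$-chain in $M'$ has a top index with some $e_u\ge k$, and this gives a $k$-chain in $M$. So patterns consisting of one chain stay omitted.

Let $k+l\in\mathcal H$. Suppose that $M'$ has parallel chains with indices $\lambda_1\sqsubset\dots\sqsubset\lambda_k$ and $\mu_1\sqsubset\dots\sqsubset\mu_l$. Since $\lambda_1\not\sqsubset\mu_l$ and $\mu_1\not\sqsubset\lambda_k$, there are $u,v\in\mathit{Fal}$ such that $a=e_u(\lambda_1)$ and $b=e_v(\mu_1)$ are positive and
$$e_u(\mu_l)\le a,\qquad e_v(\lambda_k)\le b.$$
Along the two chains we obtain $e_u(\lambda_k)\ge a+k-1$ and $e_v(\mu_l)\ge b+l-1$.

Choose $x\in X_{\lambda_k}$ minimizing $d_v$, and $y\in X_{\mu_l}$ minimizing $d_u$. Then
$$d_u(x)\ge a+k-1,\quad d_v(x)\le b,\qquad d_v(y)\ge b+l-1,\quad d_u(y)\le a.$$
By (D2), $x$ is the top of a $k$-chain $C$ with $d_u(\mathrm{bot}\,C)\ge a$, and $y$ is the top of an $l$-chain $D$ with $d_v(\mathrm{bot}\,D)\ge b$. By (D1), neither $\mathrm{bot}\,C\prec y$ nor $\mathrm{bot}\,D\prec x$. This contradicts (2) in $M$. ∎

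**Remark 3.8.** The blocks $B_{v,2}$ are the orbits of [15]. The new ingredients are the deeper blocks and the order between towers. The proof needs each of $x$ and $y$ to minimize only one coordinate. With three chains, one world would have to minimize two coordinates at once. The next section shows that this is a real obstacle.

## 4 Logics Without Small Models

We now prove part 1 of Theorem 1.1. As in Ladner's reduction [10], we encode a quantified Boolean formula by a tree of worlds. The difficulty is that a formula can demand a better world, but cannot directly copy $n$ truth values to it.

The omitted pattern makes copying possible. We force the existence of some auxiliary chains. A $k$-chain in the tree would complete a copy of $H$ unless its top lies above the bottom of one of them. In this way the property of being above a designated world is handed on from stage to stage. The main task is to place all auxiliary chains without creating a copy of $H$.

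### 4.1 Boards

Fix $H=k+k_2+\dots+k_r$, where $k\ge3$ is the longest length, and put $h=k-2$.

Given $n$, list the literals $q_1,\neg q_1,\dots,q_n,\neg q_n$ as $\tau_1,\dots,\tau_{2n}$. We call their indices *tracks*, and write $\bar\tau$ for the complement of $\tau$. Time runs from $0$ to $T=6nh$, and *stage* $j$ is time $jh$. The variable $q_i$ is *decided* at time $(6i-3)h$. Thus the variable of $\tau_a$ is decided by stage $3a$.

A *tree world* of time $t$ consists of $t$ and an assignment to the variables decided by that time. Its *children* are the tree worlds of time $t+1$ that extend its assignment.

Consider a poset containing the tree worlds. Let $\theta$ be $\top$ or a literal decided by time $t$. An element *excludes* $(t,\theta)$ if it is below no tree world of time $t$ satisfying $\theta$.

**Definition 4.1 (Board).** A *board* is a finite poset consisting of all tree worlds and a set $\Gamma$ of *gadgets*. It comes with sets $\Pi_{a,j}\subseteq\Gamma$, for $1\le a\le2n$ and $0\le j\le6n$, and satisfies the following conditions.

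- **(B1)** The poset omits $H$.
- **(B2)** Every tree world is below its children. All sets $\Pi_{a,0}$ consist of the same gadget, the *root*, which is below the world of time $0$. Every member of $\Pi_{a,6n}$ excludes $(T,\bar\tau_a)$.
- **(B3)** For $j\ge1$ and $g\in\Pi_{a,j-1}$, there are chains $D_2,\dots,D_r$ in $\Gamma$ of lengths $k_2,\dots,k_r$ such that $\{g\},D_2,\dots,D_r$ are pairwise parallel. The bottom of each $D_i$ belongs to $\Pi_{a,j}$ or excludes $(jh,\theta)$. Here $\theta=\tau_a$ if $j=3a$, and $\theta=\top$ otherwise.

We say that $H$ *has boards* if for every $n$ there is a board with $|\Gamma|=O(n^2)$, and the order on $\Gamma$ and the exclusion relation are computable in time polynomial in $n$.

**Lemma 4.2.** *If $H$ has boards, then $L(H)$ is PSPACE-hard and has non-theorems of size $O(n^4)$ whose countermodels have at least $2^n$ worlds.*

*Proof.* Let $\Phi=Q_1q_1\dots Q_nq_n\,\psi$. Introduce *sort variables* $s_g$ for $g\in\Gamma$ and $m_t$ for $0\le t\le T$. Let $\chi$ be the conjunction of the following formulas.

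1. $\Box(\text{at most one sort variable is true})$ and $\Box(m_T\to\psi)$.
2. $s_{\mathrm{root}}\lhd m_0$, and $s_g\lhd s_{g'}$ for all gadgets $g\prec g'$.
3. For each $t<T$:
   - if a universal variable $q_i$ is decided at time $t+1$, the formulas $m_t\lhd(m_{t+1}\wedge\tau)$ for $\tau\in\{q_i,\neg q_i\}$;
   - if $(6i-3)h\le t<6ih$, the formulas $(m_t\wedge\tau)\lhd(m_{t+1}\wedge\tau)$ for $\tau\in\{q_i,\neg q_i\}$;
   - otherwise, $m_t\lhd m_{t+1}$.
4. For each gadget $g$, the formula $\neg(s_g\lhd\nu_g)$. Here $\nu_g$ is the disjunction of all $s_{g'}$ with $g\not\prec g'$ and all $m_t\wedge\theta$ such that $g$ excludes $(t,\theta)$.

The size of $\chi$ is $O(n^4+|\psi|)$.

Suppose $\Phi$ is true. Restrict the board to the gadgets and the tree worlds that follow a winning strategy for the existential player. Give each element its own sort, and give tree worlds their assignments. This is a model of $\chi$ that omits $H$.

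Conversely, suppose $\chi$ holds in a model that omits $H$. By item 4, choose for each gadget $g$ an $s_g$-world $\hat g$ with no $\nu_g$-world above it. By item 2, each chain $D$ in $\Gamma$ has a copy $\hat D$ that has the same sorts and starts at the chosen world for $\mathrm{bot}\,D$. Parallel chains have parallel copies, by items 1 and 4 and by (1).

Fix an $m_0$-world $x_0$ above the chosen world for the root, and fix witnesses for the formulas in item 3. The moves of the universal player then determine a chain $x_0\prec\dots\prec x_T$ with $x_t\models m_t$. The existential player reads each move from the world at which the variable is decided. This defines a strategy.

Let $\tau_a$ be a literal chosen in such a play. By item 3, it holds at $x_{3ah}$. We show by induction on $j$ that $\hat g\prec x_{jh}$ for some $g\in\Pi_{a,j}$.

The case $j=0$ is clear. Given $g$ for stage $j-1$, the chain
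$$C:\quad\hat g\prec x_{(j-1)h}\prec\dots\prec x_{jh}$$
has $k$ elements. Take $D_2,\dots,D_r$ from (B3). Their copies are pairwise parallel, and $\hat g$ is neither below nor equal to any of their tops. Since the model omits $H$, (1) shows that some copy $\hat D_i$ has its bottom below $x_{jh}$. Equality is impossible because the sorts differ. As $x_{jh}$ satisfies $m_{jh}\wedge\theta$, the gadget $\mathrm{bot}\,D_i$ does not exclude $(jh,\theta)$. It therefore belongs to $\Pi_{a,j}$.

For $j=6n$, condition (B2) gives $x_T\models\tau_a$. So the valuation at $x_T$ records all moves, and it satisfies $\psi$. Hence $\Phi$ is true.

We have shown that $\Phi$ is true iff $\neg\chi\notin L(H)$. For $\Phi=\forall q_1\dots\forall q_n\top$, the argument produces $2^n$ worlds $x_T$ with different valuations. ∎

**Lemma 4.3.** *If $H$ has boards and $c\le k$, then $H+c$ has boards.*

*Proof.* Add to $\Gamma$ a $c$-chain parallel to everything else. Its bottom excludes every pair $(t,\theta)$, so (B3) holds. A copy of $H+c$ has at most one of its chains inside the new chain, and that chain has length at most $c$. The remaining chains would contain a copy of $H$ in the old board. ∎

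### 4.2 Vectors and Pivots

We describe boards by integer vectors. The set $\Sigma$ of coordinates consists of the literals and a set $\mathit{Cl}=\{c_1,\dots,c_{2n}\}$ of *clocks*. For $t\in\mathbb Z$ and $\beta\subseteq\Sigma$, let $\langle t,\beta\rangle$ have entry $t+1$ on $\beta$ and entry $t$ elsewhere. The word *vector* always refers to this form, so the entries of a vector differ by at most one.

We compare vectors entrywise, and write $\mathbf x\ll\mathbf y$ if every entry of $\mathbf x$ is strictly smaller. Adding a number to a vector adds it to every entry.

An element may have an *in-vector*, which describes what lies below it, and an *out-vector*, which describes what lies above it. For a tree world of time $t$, both are $\langle t,\beta\rangle$, where $\beta$ consists of all clocks and the literals made true by its assignment. The root has out-vector $\langle-1,\mathit{Cl}\rangle$.

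**Definition 4.4 (Pivots).** For each track $a$ and each stage $1\le j\le6n$ there is a gadget $\pi=(a,j)$, called a *pivot*. Its *predecessor* is $(a,j-1)$, or the root if $j=1$. Put $\sigma_{a,j}=c_a$ for $j<3a$ and $\sigma_{a,j}=\tau_a$ for $j\ge3a$. Define
$$\mathrm{out}(\pi)=\langle jh-1,\{\sigma_{a,j}\}\rangle,\qquad\mathrm{cap}(\pi)=\langle(j-1)h,\Sigma\setminus\{\sigma_{a,j-1}\}\rangle.$$
The pivot $\pi_a=(a,3a)$ is a *switch*, and all other pivots are *ordinary*. We also put $\mathrm{alt}_a=\langle3ah-1,\{\bar\tau_a\}\rangle$.

If $u$ is the predecessor of $\pi$, then $\mathrm{out}(u)\not\ll\mathrm{cap}(\pi)$, since the two vectors agree at $\sigma_{a,j-1}$.

In all our boards, an element is below a tree world $x$ iff it has an out-vector and that vector is $\ll\mathrm{in}(x)$. Unless stated otherwise, $\Pi_{a,j}=\{(a,j)\}$ for $j\ge1$. Then (B2) holds, and an element with out-vector $\mathrm{alt}_a$ excludes $(3ah,\tau_a)$. The size and computability requirements will be evident, so only (B1) and (B3) need proof.

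Call a chain $C$ *regularly spaced* if
$$\mathrm{in}(\mathrm{top}\,C)\ge\mathrm{out}(\mathrm{bot}\,C)+|C|-1.$$
The next two lemmas restrict what can be parallel to such a chain.

**Lemma 4.5.** *Let $\mathbf y\ge\mathbf x+d-1$ and $\mathbf y'\ge\mathbf x'+d'-1$, where $d+d'\ge5$. Then $\mathbf x\ll\mathbf y'$ or $\mathbf x'\ll\mathbf y$.*

*Proof.* Otherwise $\mathbf x(\sigma)\ge\mathbf y'(\sigma)$ and $\mathbf x'(\rho)\ge\mathbf y(\rho)$ for some coordinates $\sigma,\rho$. Then
$$\big(\mathbf y(\sigma)-\mathbf y(\rho)\big)+\big(\mathbf y'(\rho)-\mathbf y'(\sigma)\big)\ge d+d'-2\ge3.$$
But each bracket is at most $1$. ∎

Call $\mathbf y$ *admissible* if, for every track $a$, the inequality $\mathbf y(c_a)>3ah$ implies $\mathbf y(\tau_a)>3ah$ or $\mathbf y(\bar\tau_a)>3ah$. The vectors of tree worlds are admissible. So are constant vectors, vectors $\langle t,\Sigma\setminus\{\sigma\}\rangle$, and vectors $\langle(3b-1)h,\{c_b\}\rangle$. This covers every in-vector used below.

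**Lemma 4.6.** *Let $\pi$ be a pivot of stage $j$. Suppose that $\mathbf y$ is admissible, $\mathbf y\ge\mathbf x+k-1$, and $\mathbf x\not\ll\mathrm{cap}(\pi)$. Then all entries of $\mathbf y$ are at least $jh$, and:*

*(a) if $\pi$ is ordinary, then $\mathrm{out}(\pi)\ll\mathbf y$;*

*(b) if $\pi=\pi_a$, then $\mathrm{out}(\pi_a)\ll\mathbf y$ or $\mathrm{alt}_a\ll\mathbf y$;*

*(c) if even $\mathbf x\not\ll\langle(j-1)h,\Sigma\rangle$, then $\mathrm{out}(\pi)\ll\mathbf y$.*

*Proof.* If $\mathbf x$ has an entry at least $(j-1)h+1$, then $\mathbf y$ has an entry at least $jh+2$. All entries of $\mathbf y$ then exceed $jh$, and every claim follows.

Otherwise, for $\pi=(a,j)$, we have $\mathbf x(\sigma_{a,j-1})=(j-1)h$. So $\mathbf y(\sigma_{a,j-1})>jh$, and all entries of $\mathbf y$ are at least $jh$. Part (a) follows from $\sigma_{a,j}=\sigma_{a,j-1}$. Part (b) follows from admissibility. ∎

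### 4.3 A Board for Three Non-trivial Chains

Let $H=k+l+p$, where $k\ge l\ge p\ge2$ and $k\ge3$.

**Definition 4.7.** The gadgets are:

- the root;
- for each pivot $\pi$, a $p$-chain $D_\pi$ with bottom $\pi$ and top $\pi^+$;
- elements $\kappa_0,\dots,\kappa_{2n}$;
- a chain $K$ with $l-1$ elements.

Put $\mathrm{in}(\pi^+)=\mathrm{cap}(\pi)$. For $a\ge1$, put $\mathrm{out}(\kappa_a)=\mathrm{alt}_a$ and $z_a=\pi_a^+$. Besides the orders of these chains, the board has the following relations.

- **(R1)** $u\prec v$ whenever $\mathrm{out}(u)$ and $\mathrm{in}(v)$ are defined and $\mathrm{out}(u)\ll\mathrm{in}(v)$.
- **(R2)** Each $\kappa_b$ is below all of $K$, and below $z_a$ for every $a\ne b$.
- **(R3)** If $p\ge3$, then $\pi\prec\rho^+$ whenever the stage of $\pi$ is at least the stage of $\rho$.

The root, the pivots and the $\kappa_b$ are minimal, and the $\pi^+$ are maximal. An inner element of $D_\pi$ is comparable only with elements of $D_\pi$. Elements of $K$ are comparable only with each other and with the $\kappa_b$. It follows that $\prec$ is a strict partial order.

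**Lemma 4.8.** *This poset is a board for $k+l+p$.*

*Proof.* For (B3) at a pivot $\pi$, take $D_\pi$ together with $\{\kappa_0\}\cup K$ if $\pi$ is ordinary, and with $\{\kappa_a\}\cup K$ if $\pi=\pi_a$. These chains are parallel to each other and to the predecessor of $\pi$. Here we use $\mathrm{alt}_a\not\ll\mathrm{cap}(\pi_a)$. Their bottoms are as required.

For (B1), note that every chain with at least $p$ elements has one of four forms:

- a *vector chain*, whose consecutive elements are related by (R1), and which is therefore regularly spaced;
- a whole chain $D_\pi$;
- a *$K$-chain*, which meets $K$ and has at most $l$ elements;
- a pair $\kappa_b\prec z_a$, which is possible only if $p=2$.

Suppose there are pairwise parallel chains of lengths $k,l,p$. At most one of them is a $K$-chain.

We first show that one of them is a vector chain of length $k$. Any other chain of length $k$ is a $K$-chain or some $D_\pi$. If $k>p$, it must be a $K$-chain. That forces $k=l$, so if the claim failed we would have two $K$-chains. If $k=p$ and the claim failed, two of the three chains would have the forms $D_\pi$ and $D_\rho$. These are not parallel, by (R3).

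So let $C$ be a vector chain of length $k$, and let $D,E$ be the other two chains. Neither is a vector chain, by Lemma 4.5. Neither is $D_\pi$ for an ordinary $\pi$, by Lemma 4.6(a).

Suppose that $E$ is a $K$-chain. Then $D$ cannot start at any $\kappa_b$, so $D=D_{\pi_a}$ for some $a$. Hence $E$ has length $l$ and starts at some $\kappa_b$. By (R2), $b=a$. Lemma 4.6(b) puts $\mathrm{top}\,C$ above $\pi_a$ or $\kappa_a$, a contradiction. The case where $D$ is a $K$-chain is symmetric.

In the remaining case, $D$ and $E$ have tops $z_a$ and $z_b$, say with $a<b$. By (R2),
$$\mathrm{bot}\,D\in\{\pi_a,\kappa_b\},\qquad\mathrm{bot}\,E\in\{\pi_b,\kappa_a\}.$$
Apply Lemma 4.6 to $\pi_b$. All entries of $\mathrm{in}(\mathrm{top}\,C)$ are at least $3bh$, so $\mathrm{top}\,C$ is above $\pi_a$ and $\kappa_a$. The two bottoms must therefore be $\kappa_b$ and $\pi_b$. This contradicts Lemma 4.6(b). ∎

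**Theorem 4.9.** *Every pattern in part 1 of Theorem 1.1 has boards.*

*Proof.* Let $k\ge l\ge p$ be the three longest lengths, so that $k+l\ge5$. If $p\ge2$, Lemma 4.8 gives boards for $k+l+p$. If $p=1$ and $(k,l)\ne(3,2)$, Appendix A gives boards for $k+l+1$. If $(k,l,p)=(3,2,1)$, the pattern has a fourth chain, and Appendix A gives boards for $3+2+1+1$. Add the remaining chains by Lemma 4.3. ∎

## 5 Applications

### 5.1 A hierarchy of logics

**Theorem 5.1.** *$L(\mathcal H)$ equals **F+(CM)** iff no member of $\mathcal H$ is a sum of chains. If $H$ and $H'$ are sums of chains, then $L(H)\subseteq L(H')$ iff $H'$ is isomorphic to an induced subposet of $H$.*

*Proof.* For $H=k_1+\dots+k_r$, take variables $s_{a,i}$ with $a\le r$ and $i\le k_a$. Let $\chi_H$ say that these variables are mutually exclusive, that $s_{a,i}\lhd s_{a,i+1}$ for $i<k_a$, and that for each $a$
$$\neg\Big(s_{a,1}\lhd\bigvee_{b\ne a}\bigvee_{i\le k_b}s_{b,i}\Big).$$
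This formula is satisfiable on $H$ itself, and by (1) each of its models contains a copy of $H$. So $\neg\chi_H$ belongs to $L(H)$ but not to **F+(CM)**. With Theorem 3.3, this proves the first claim.

If $H$ omits $H'$, the same formula lies in $L(H)\setminus L(H')$. Otherwise every model omitting $H'$ also omits $H$, and so $L(H)\subseteq L(H')$. ∎

### 5.2 Complexity and automated deduction

**Theorem 5.2.** *For every finite set $\mathcal H$ of patterns, $L(\mathcal H)$ has the finite model property and is in co-NEXP. It is co-NP-complete in each of the following cases:*

*(a) no member of $\mathcal H$ is a sum of chains;*

*(b) some member is an induced subposet of $r\cdot2$ or of $3+r\cdot1$, for some $r$;*

*(c) every member is a sum of at most two chains.*

*Proof.* The omission of a fixed pattern can be checked in time polynomial in the size of a model. Guess a countermodel within the bound given by Lemma 3.2, or by Theorem 3.3, 3.4 or 3.7 respectively. For co-NP-hardness, note that one-world models omit every pattern, so a propositional formula is a theorem iff it is a tautology. ∎

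Case (c) also covers infinite sets, since by Dickson's lemma such a set has finitely many minimal members. Thus every combination of strict Ferrers conditions gives a co-NP-complete logic.

*Proof of Theorem 1.1.* Part 1 follows from Theorem 4.9 and Lemma 4.2. For part 2, a pattern that is not a sum of chains falls under (a), and a sum of at most two chains falls under (c). A sum with $r\ge3$ and $k_1+k_2\le4$ embeds into $r\cdot2$ or into $3+r\cdot1$, so it falls under (b). The size bounds are those of Section 3. ∎

The propositional encoding in [15] extends to all these co-NP cases. Use the appropriate size bound, require a strict partial order, and add one clause for each possible copy of an omitted pattern. For a fixed logic the encoding remains polynomial. For the logics in part 1, any polynomial-time encoding of non-theoremhood into SAT would imply NP = PSPACE.

## Concluding remark

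Small model constructions survive every strict Ferrers condition, but they can fail once a condition compares three chains. Three questions remain open. The first is the status of $L(3+2+1)$, for which we have only the general bounds of co-NP-hardness and membership in co-NEXP. The second is the exact complexity of the hard logics, between PSPACE and co-NEXP. The third is whether a similar classification holds over **E** and **F**, where strict betterness need not be transitive.

## Appendix A. Boards for patterns with an isolated point

When $H$ has a one-element chain, any single gadget can complete a copy of $H$, so the boards need more care. We keep the conventions of Section 4.2. Put $t_a=(3a-1)h$, and let $w_a=(a,3a-1)$ be the predecessor of the switch $\pi_a$.

### A.1 The pattern $k+1+1$ with $k\ge4$

The gadgets are the root, the pivots, and a *twin* $\pi^*$ of each pivot. Put $\mathrm{in}(\pi)=\mathrm{in}(\pi^*)=\mathrm{cap}(\pi)$. The twin of an ordinary pivot has the same out-vector as that pivot and belongs to the same set $\Pi_{a,j}$. The twin of $\pi_a$ has out-vector $\mathrm{alt}_a$.

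Let $u\prec v$ iff $\mathrm{out}(u)\ll\mathrm{in}(v)$, with nothing below the root. Since $h\ge2$, we have $\mathrm{in}\le\mathrm{out}$ at every element that has both vectors. So $\prec$ is a strict partial order, and every $k$-chain is regularly spaced. The chains $\{\pi\}$ and $\{\pi^*\}$ witness (B3).

For (B1), let $y$ be parallel to a $k$-chain $C$. By Lemma 4.5, $y$ is not a tree world. It is not the root, since all entries of $\mathrm{in}(\mathrm{top}\,C)$ are at least $2$. By Lemma 4.6(a), it is not an ordinary pivot or the twin of one. Hence $y\in\{\pi_a,\pi_a^*\}$ for some $a$.

Two such elements with the same $a$ contradict Lemma 4.6(b). Suppose they have indices $a<b$. Then all entries of $\mathrm{in}(\mathrm{top}\,C)$ are at least $3bh$, so the element with index $a$ is below $\mathrm{top}\,C$. Thus at most one element is parallel to $C$. ∎

### A.2 The pattern $k+l+1$ with $k\ge l\ge3$

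The gadgets are the root, elements $\kappa_0,\dots,\kappa_{2n}$, and an $l$-chain $D_\pi$ with bottom $\pi$ and top $\pi^+$ for each pivot. Put $\mathrm{in}(\pi^+)=\mathrm{cap}(\pi)$ for ordinary $\pi$. For $a\ge1$, put $z_a=\pi_a^+$, $\mathrm{in}(z_a)=\langle t_a,\Sigma\rangle$ and $\mathrm{out}(\kappa_a)=\mathrm{alt}_a$. Besides the orders of the chains $D_\pi$, we have the following relations.

- **(S1)** $u\prec v$ if $\mathrm{out}(u)\ll\mathrm{in}(v)$ and at least one of $u,v$ is a tree world.
- **(S2)** Each $\pi^+$ is above the root and all pivots, except for the predecessor of $\pi$. For $a\ge1$, $\kappa_a$ is below every $\pi^+$ except $z_a$. The element $\kappa_0$ is below every $z_a$.
- **(S3)** Let $\pi$ have stage $j$. The inner elements of $D_\pi$ are above $w_a$ if $3a\le j$ and $\pi\ne\pi_a$. They are below $z_a$ if $j<3a$ and $\pi\ne w_a$.

By (S1) and (S2),
$$\mathrm{out}(u)\ll\mathrm{in}(v)\text{ implies }u\prec v,\text{ unless }(u,v)=(w_a,z_a)\text{ for some }a. \tag{3}$$
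No tree world lies between $w_a$ and $z_a$, since their $c_a$-entries differ by one. This gives transitivity through tree worlds. Transitivity through inner elements follows from (S2) and (S3), and all other elements are minimal or maximal.

Condition (B3) is witnessed by $D_\pi$ and $\{\kappa_0\}$ for ordinary $\pi$, and by $D_{\pi_a}$ and $\{\kappa_a\}$ for switches. Reading off the definition, we also have:
$$\text{every element other than }w_a,z_a,\kappa_a\text{ is above }w_a\text{ or below }z_a. \tag{4}$$

A chain with at least $l$ elements contains a tree world or an inner element. In the first case it is regularly spaced. In the second case we call it a *$\pi$-chain*: it has exactly $l$ elements, consisting of $\pi$ or some $w_a$, the inner elements of $D_\pi$, and $\pi^+$ or some $z_b$. The out-vector of its bottom is at most $\mathrm{out}(\pi)$, and the in-vector of its top is at least $\mathrm{in}(\pi^+)$.

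**Claim.** *If a $k$-chain and an $l$-chain are parallel, then for some $a$ one has bottom $w_a$ and the other has top $z_a$.*

Suppose not, so that (3) applies without exception. Two regularly spaced chains are ruled out by Lemma 4.5.

Suppose one chain is regularly spaced and the other is a $\pi$-chain. We may take the former to have length $k$. This is ruled out by Lemma 4.6(a) for ordinary $\pi$, and by Lemma 4.6(c) for a switch.

Finally, suppose they are a $\pi$-chain and a $\rho$-chain. By (S2), each bottom is the predecessor of the pivot that belongs to the other top. So one bottom is $w_a$ exactly when the other top is $z_a$. As this does not happen, the chains are $D_\pi$ and $D_\rho$. Then each of $\pi,\rho$ is the predecessor of the other, which is impossible. The claim follows.

Now let $A$ and $A'$ be such chains, with $\mathrm{bot}\,A=w_a$ and $\mathrm{top}\,A'=z_a$. Suppose $y$ is parallel to both. By (4), $y=\kappa_a$. Then (S2) shows that $\mathrm{top}\,A$ is a tree world. Its time is at least $t_a+1$, because $|A|\ge3$.

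If $\mathrm{bot}\,A'\ne\pi_a$, then all entries of its out-vector are at most $t_a$, so it is below $\mathrm{top}\,A$. Hence $\mathrm{bot}\,A'=\pi_a$. So $A'$ has $l$ elements and $A$ has $k$ elements. By Lemma 4.6(b), $\mathrm{top}\,A$ is above $\pi_a$ or $\kappa_a$. This contradiction proves (B1). ∎

### A.3 The patterns $k+2+1$ with $k\ge4$, and $3+2+1+1$

We treat both cases together. Primed gadgets are present only when $k=3$. In the table, $\pi$ has stage $j$, and $f_j,f_j'$ exist for $1\le j\le6n$. Pivots and the root keep their out-vectors.

| Gadget | In-vector | Out-vector |
|---|---|---|
| root | $\langle-2,\emptyset\rangle$ | $\langle-1,\mathit{Cl}\rangle$ |
| ordinary $\pi$, other than the $w_a$ | $\mathrm{cap}(\pi)-1$ | $\mathrm{out}(\pi)$ |
| $w_a$ | $\langle t_a-h-1,\emptyset\rangle$ | $\mathrm{out}(w_a)$ |
| $\pi_a$ | $\langle t_a-1,\Sigma\rangle$ | $\mathrm{out}(\pi_a)$ |
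| $\pi^+$, for ordinary $\pi$ | $\mathrm{cap}(\pi)$ | $\langle jh,\Sigma\rangle$ |
| $z_a,\ z_a'$ | $\langle t_a,\Sigma\rangle$ | $\langle3ah,\Sigma\rangle$ |
| $\kappa_a$, for $a\ge1$ | $\langle t_a-1,\Sigma\rangle$ | $\mathrm{alt}_a$ |
| $f_j,\ f_j'$, if $j=3a$ | $\langle t_a,\{c_a\}\rangle$ | $\langle jh-1,\Sigma\rangle$ |
| $f_j,\ f_j'$, otherwise | $\langle(j-1)h,\emptyset\rangle$ | $\langle jh-1,\Sigma\rangle$ |

Every element satisfies $\mathrm{in}\le\mathrm{out}$. A *vector link* is a pair $(u,v)$ with $\mathrm{out}(u)\ll\mathrm{in}(v)$, other than the *exceptional pairs* $(w_a,z_a)$ and $(w_a,z_a')$. The order consists of the vector links and the following *extra links*:

1. $\pi\prec\pi^+$ for ordinary $\pi$, and $\pi_a\prec z_a$;
2. $w_a\prec\pi^+$ for every $\pi$ of stage $3a-1$;
3. for ordinary $\pi$ of stage $3a$, the link $w_a\prec\pi$ if $k\ge4$, and the links $\pi\prec z_a$ and $\pi\prec z_a'$ if $k=3$.

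Every link $u\prec v$ satisfies $\mathrm{in}(u)+1\le\mathrm{in}(v)$ and $\mathrm{out}(u)+1\le\mathrm{out}(v)$. So a vector link composed with any link, in either order, gives a pair with $\mathrm{out}+2\le\mathrm{in}$. Such a pair is not exceptional and is again a vector link.

The only consecutive extra links are $w_a\prec\pi\prec\pi^+$ for $k\ge4$, and there $(w_a,\pi^+)$ is a vector link. Thus $\prec$ is a strict partial order. Moreover, every $k$-chain contains a vector link between consecutive elements, so the two inequalities show that it is regularly spaced.

For (B3) at an ordinary pivot, use $\{\pi,\pi^+\}$, $\{f_j\}$ and $\{f_j'\}$. At a switch, use $\{\pi_a,z_a\}$, $\{\kappa_a\}$ and $\{z_a'\}$. The table shows that these chains are parallel to each other and to the predecessor, and that $f_j,f_j',z_a'$ exclude all tree worlds of their stage.

The table and links 2 and 3 also give:
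$$\text{every element other than }w_a,\pi_a,\kappa_a,z_a,z_a'\text{ is above }w_a\text{ or below both }z_a\text{ and }z_a'. \tag{5}$$

**Claim.** *If a $k$-chain $C$ is parallel to a chain $u\prec v$, then the bottom of one and the top of the other form an exceptional pair.*

Suppose not, and put $\mathbf x=\mathrm{out}(\mathrm{bot}\,C)$ and $\mathbf y=\mathrm{in}(\mathrm{top}\,C)$. Then $\mathbf x\not\ll\mathrm{in}(v)$ and $\mathrm{out}(u)\not\ll\mathbf y$. We rule out each kind of link $(u,v)$.

- A vector link is ruled out by Lemma 4.5.
- A link $(\pi,\pi^+)$ with $\pi$ ordinary is ruled out by Lemma 4.6(a).
- An extra link into $z_a$ or $z_a'$ is ruled out by Lemma 4.6(c).
- A link $(w_a,\pi)$ with $k\ge4$ is ruled out by Lemma 4.6(c) applied to $w_a$, since $\mathrm{in}(\pi)\ge\langle t_a-h,\Sigma\rangle$.
- For a link of type 2, $\mathbf x$ has an entry at least $t_a-h$, so $\mathbf y$ has an entry at least $t_a+1$. Since $\mathrm{out}(w_a)\not\ll\mathbf y$, we get $\mathbf y=\langle t_a,\beta\rangle$ with $\beta\ne\emptyset$ and $c_a\notin\beta$. No tree world or gadget has such an in-vector.

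This proves the claim.

Now let $A$ and $A'$ be parallel chains of lengths $k$ and $2$, in some order, with $\mathrm{bot}\,A=w_a$ and $\mathrm{top}\,A'\in\{z_a,z_a'\}$. By (5), any element parallel to both belongs to $\{\pi_a,\kappa_a,z_a,z_a'\}$.

If $A'$ is the $k$-chain, then all entries of $\mathrm{out}(\mathrm{bot}\,A')$ are at most $t_a-h$. So $\mathrm{bot}\,A'$ is below all four elements, and none of them is parallel to $A'$.

Suppose $A$ is the $k$-chain and $A'=\{u\prec v\}$. By Lemma 4.6, all entries of $\mathrm{in}(\mathrm{top}\,A)$ are at least $3ah$, and $\mathrm{top}\,A$ is above $\pi_a$ or $\kappa_a$. The pair $(u,v)$ is not a vector link, since otherwise $u$ would be below $\mathrm{top}\,A$. There remain two possibilities.

- If $u=\pi_a$, then $v=z_a$ and $\mathrm{top}\,A$ is above $\kappa_a$. Only $z_a'$ can be parallel to both chains.
- Otherwise $k=3$, and $u$ is below both $z_a$ and $z_a'$. At most one of $\pi_a,\kappa_a$ is parallel to both chains.

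So no element is parallel to both chains when $k\ge4$, and at most one is when $k=3$. The board therefore omits $k+2+1$ in the first case and $3+2+1+1$ in the second. ∎
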